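\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kay}{\Bbbk}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\vp}{\varphi}

\title[Symbolic Powers in Hibi Rings]{Symbolic Powers in Hibi Rings:\\ a Short Proof and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

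\begin{document}

\begin{abstract}
The main theorem of a paper of Page, Smolkin, and Tucker asserts that a Hibi ring is diagonally $F$-regular when the top nodes of its poset form a chain. We show that this is false in every positive characteristic, even for a poset with one top node. We give a short proof of a corrected theorem, which covers the posets without top nodes and the positive examples in that paper. It yields $\fp^{(hn)}\subseteq\fp^n$ for primes of height $h>0$ in the corresponding rings, over any field. For every Hibi ring, of dimension $d$, we prove $\fp^{(hn)}\subseteq\overline{\fp^n}$ and $\fp^{(h(n+d-1))}\subseteq\fp^n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fp$ be a prime of height $h>0$ in a regular ring containing a field. By theorems of Ein, Lazarsfeld, and Smith \cite{ELS} and of Hochster and Huneke \cite{HH2}, its symbolic powers satisfy
\begin{equation}
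\fp^{(hn)}\subseteq\fp^n\qquad\text{for all }n\ge1. \tag{$\star$}\label{eq:star}
\end{equation}
Huneke, Katz, and Validashti asked whether some multiplier independent of $\fp$ works in any given complete local domain \cite{HKV}. Polstra found that one does in $F$-finite strongly $F$-regular domains \cite{Po}, and Luo and Polstra bounded it using the $F$-signature \cite{LP}. To retain the multiplier $h$, Carvajal-Rojas and Smolkin introduced \emph{diagonally $F$-regular} rings. They proved \eqref{eq:star} for these rings, and showed that the Segre product of two polynomial rings is an example \cite{CS}.

Page, Smolkin, and Tucker studied this condition for the Hibi ring $\kay[\cI(P)]$ of a finite poset $P$. A \emph{top node} is an element of $P$ that covers at least two elements. Their main theorem \cite[Theorem A]{PST} states that if the top nodes form a chain, then $\kay[\cI(P)]$ is diagonally $F$-regular in positive characteristic, and therefore satisfies \eqref{eq:star} over any field.

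\emph{That theorem is false as stated}, by Theorem C below, so it has no proof at full strength. We prove its conclusions under a different hypothesis. Let $G(P)$ be the Hasse diagram of $P\cup\{-\infty,\infty\}$, directed upwards. If the only edges at a vertex $v$ are $w\to v\to w'$, we may \emph{suppress} $v$: delete it, and add the edge $w\to w'$ unless it is already present. Call $P$ \emph{tame} if some sequence of suppressions turns $G(P)$ into an outerplanar graph, for instance a single edge.

\begin{theorema}[\textit{cf.} Theorem \ref{thm:A}]
If $P$ is tame, then $\kay[\cI(P)]$ is diagonally $F$-regular for every field $\kay$ of positive characteristic, and \eqref{eq:star} holds in $L[\cI(P)]$ for every field $L$. This applies, in particular, if each top node is comparable to every element of $P$.
\end{theorema}

The class includes all posets without top nodes, hence the Segre products of polynomial rings, and the poset of \cite[Figure 1]{PST}. It also includes posets with incomparable top nodes.

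As in \cite{CS,PST}, we build the required maps from monomial maps of the kind used by Payne \cite{Pa}, which leads to a rounding problem. We run the induction on the rounding problem itself. This removes the need for the classification of diagonal Cartier algebras, the test element criterion, and the tensor product theorem used in \cite{PST}. The inductive step, Lemma \ref{lem:suppress}, is a two-sided version of the estimate in the proof of \cite[Theorem 5.1]{PST}. It is the only combinatorial input when $G(P)$ reduces to an edge. The outerplanar case adds a classical theorem of Edmonds. For related uses of integrality, see \cite{CHPTW} on diagonal splittings and \cite{MSW} on flows in series-parallel digraphs.

For arbitrary posets we come within an additive constant of \eqref{eq:star}.

\begin{theoremb}[\textit{cf.} Theorem \ref{thm:B}]
Let $\fp$ be a prime of height $h>0$ in a Hibi ring of dimension $d$ over any field. For all $n\ge1$,
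\[
\fp^{(hn)}\subseteq\overline{\fp^n}\qquad\text{and}\qquad\fp^{(h(n+d-1))}\subseteq\fp^n.
\]
In characteristic $p>0$, moreover, $\fp^{(hn)}\subseteq\fp^n$ whenever $n$ is a power of $p$.
\end{theoremb}

The closest earlier result we know is Smolkin's containment $\fp^{(2hn)}\subseteq\fp^n$ for Hibi rings \cite{Sm}, which Theorem B improves for $n\ge d$. Our last result is the counterexample.

\begin{theoremc}[\textit{cf.} Example \ref{ex:counter}]
There is a poset with thirteen elements and exactly one top node whose Hibi ring is not $4$-diagonally $F$-regular over any field of positive characteristic.
\end{theoremc}

Thus the hypothesis of \cite[Theorem A]{PST} is neither necessary nor sufficient for diagonal $F$-regularity. Remark \ref{rem:gap} locates the faulty step. Theorem C does not refute \eqref{eq:star}: for posets that are not tame but whose top nodes form a chain, we neither prove nor disprove that containment. No result of \cite{PST} is used below.

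\section{Background}

We recall the definitions of diagonal $F$-regularity and of Hibi rings.

\begin{setting}\label{setting}
$\kay$ is a field of characteristic $p>0$, and $R$ is a domain finitely generated over $\kay$. We write $q=p^e$. Tensor products are over $\kay$, and $\Delta\colon R^{\otimes n}\to R$ is multiplication.
\end{setting}

An additive map $\vp$ from a ring to itself is \emph{$p^{-e}$-linear} if $\vp(g^qf)=g\vp(f)$ for all $f,g$. Such a map sends $\fa^{[q]}$ into $\fa$ for every ideal $\fa$.

\begin{definition}[\cite{CS}]\label{def:dfr}
The ring $R$ is \emph{$n$-diagonally $F$-regular} if for each nonzero $c\in R$ there are $e$ and $p^{-e}$-linear maps $\vp$ on $R$ and $\Phi$ on $R^{\otimes n}$ with
\[
\vp(c)=1\qquad\text{and}\qquad\Delta\circ\Phi=\vp\circ\Delta.
\]
It is \emph{diagonally $F$-regular} if this holds for every $n\ge1$.
\end{definition}

The \emph{big height} of a radical ideal $\fa$ is the largest height of a minimal prime of $\fa$. We set $\fa^{(j)}=\bigcap_\fp(\fp^jR_\fp\cap R)$, where $\fp$ runs over these minimal primes.

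The graph $G(P)$ has vertex set $\widehat P=P\cup\{-\infty,\infty\}$, with an edge $v\to w$ whenever $w$ covers $v$. Put
\[
M=\{a\colon\widehat P\to\bZ\mid a(\infty)=0,\text{ and }a(v)\ge a(w)\text{ for every edge }v\to w\}.
\]
The \emph{Hibi ring} $\kay[\cI(P)]$ of \cite{Hi} has as a basis the monomials $x^a=\prod_{v\ne\infty}x_v^{a(v)}$ with $a\in M$. It has dimension $|P|+1$ and is graded by $\deg x^a=a(-\infty)$. It is generated by its monomials of degree one. These are the $x_I=x_{-\infty}\prod_{v\in I}x_v$, where $I\subseteq P$ is a poset ideal, that is, a downward closed subset.

\section{Diagonal $F$-regularity and Products of Ideals}

One proposition will give both \eqref{eq:star} and the counterexample. It is a version of the subadditivity argument of \cite[Proposition 3.4 and Theorem 4.1]{CS}, with test ideals replaced by the pigeonhole argument of \cite{HH1,HH2}.

\begin{lemma}\label{lem:pigeon}
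Let $\fa$ be a proper ideal in a Noetherian local ring $(A,\fm)$ of characteristic $p$ and dimension at most $h$, where $h\ge1$. There is $C\ge0$ such that
$\fa^{(n+h-1)q+C}\subseteq(\fa^n)^{[q]}$ for all $n\ge1$ and all $q$.
\end{lemma}

\begin{proof}
Passing to the faithfully flat extension $A[X]_{\fm A[X]}$, we may assume that the residue field is infinite. Then $\fa$ has a reduction $\fb$ with $h$ generators \cite[8.3.7 and 8.3.9]{SH}, so there is $C$ with $\fa^{j+C}\subseteq\fb^j$ for all $j$. If $e_1+\dots+e_h=(n+h-1)q$, then $\sum\lfloor e_i/q\rfloor>n-1$. Hence $\fb^{(n+h-1)q}\subseteq(\fb^n)^{[q]}$.
\end{proof}

Let $\fa\subseteq R$ be radical of big height at most $h$. Applying the lemma with $n=1$ at each minimal prime $\fp$ of $\fa$, we get $C$ such that, for all such $\fp$ and all $q$,
\begin{equation}\label{eq:local}
f\in\fa^{(hq+C)}\quad\Longrightarrow\quad s^qf\in\fp^{[q]}\text{ for some }s\in R\setminus\fp.
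\end{equation}

\begin{proposition}\label{prop:product}
In Setting \ref{setting}, suppose that $R$ is $n$-diagonally $F$-regular. Let $h,N\ge1$, and let $\fa_1,\dots,\fa_n$ be radical ideals of big height at most $h$. If $u\in R$ satisfies
\[
u^N=g_1\cdots g_n\qquad\text{with }g_m\in\fa_m^{(hN)},
\]
then $u\in\fa_1\cdots\fa_n$. In particular, $\fa^{(hn)}\subseteq\fa^n$ for every radical $\fa$ of big height at most $h$.
\end{proposition}

\begin{proof}
Assume $u\ne0$. Choose $C$ as in \eqref{eq:local} for all the $\fa_m$, and take $q,\vp,\Phi$ as in Definition \ref{def:dfr} for $c=u^{N(C+1)}$. Set $j=\lceil q/N\rceil+C$. Then $g_m^j\in\fa_m^{(hq+C)}$, and $\prod g_m^j=u^{Nj}$ divides $cu^q$. So we can write $cu^q=f_1\cdots f_n$ with $f_m\in\fa_m^{(hq+C)}$, and
\[
u=\vp(cu^q)=\Delta(T),\qquad\text{where }T=\Phi(f_1\otimes\dots\otimes f_n).
\]

Fix $m$, and view $B=R^{\otimes n}$ as an $R$-algebra through its $m$th factor. Let $\fp$ be a minimal prime of $\fa_m$, and choose $s\notin\fp$ with $s^qf_m\in\fp^{[q]}$. Then $sT\in\Phi(\fp^{[q]}B)\subseteq\fp B$. Since $B/\fp B$ is free over the domain $R/\fp$, we get $T\in\fp B$. Intersecting these subspaces over all $\fp$ and $m$ gives $T\in\fa_1\otimes\dots\otimes\fa_n$. Thus $u\in\fa_1\cdots\fa_n$.

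For the last statement, take $N=n$, $\fa_m=\fa$, and $g_m=u$.
\end{proof}

\section{The rounding problem}

In this section graphs are finite, directed, and acyclic, and have no multiple edges.

\begin{definition}
A graph with vertex set $V$ is \emph{roundable} if, for each $r\colon V\to\bZ$, the following holds for all sufficiently large integers $q$. Whenever $a_1,\dots,a_n\colon V\to\bZ$ satisfy $\sum a_m\equiv r\pmod q$, there are $b_1,\dots,b_n\colon V\to\bZ$ with
\begin{equation}\label{eq:round}
b_m\equiv a_m\pmod q,\qquad\sum_m b_m=r,\qquad b_m(v)-b_m(w)<q\ \text{ for every edge }v\to w.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:lift}
Let $R=\kay[\cI(P)]$. For each nonzero $c\in R$ there is a $p^{-e}$-linear map $\vp$ on $R$, for some $e$, with $\vp(c)=1$. If $G(P)$ is roundable, then $R$ is diagonally $F$-regular.
\end{proposition}

\begin{proof}
Let $\lambda x^r$ be a nonzero term of $c$, and take $q$ larger than the degree of every term of $c$. Choose a $p^{-e}$-linear map $\sigma\colon\kay\to\kay$ with $\sigma(\lambda)=1$, by composing a $\kay^q$-linear functional $\kay\to\kay^q$ with the $q$th root. For $\mu\in\kay$ and $a\in M$, define
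\[
\vp(\mu x^a)=\sigma(\mu)\,x^{(a-r)/q}\quad\text{if }a\equiv r\pmod q,
\]
and $\vp(\mu x^a)=0$ otherwise. Here $a'=(a-r)/q$ lies in $M$, because on each edge $v\to w$ the integer $a'(v)-a'(w)$ exceeds $-1$. All exponents in $c$ lie in $[0,q)$, so $\vp(c)=1$.

If $G(P)$ is roundable, take $q$ large enough for \eqref{eq:round} as well. For each residue class modulo $q$ of tuples $(a_1,\dots,a_n)\in M^n$ with $\sum a_m\equiv r$, fix one solution $(b_m)$ of \eqref{eq:round}. The constants $b_m(\infty)$ are multiples of $q$ with sum zero. Subtracting them, we may assume $b_m(\infty)=0$. Define
\[
\Phi(\mu\,x^{a_1}\otimes\dots\otimes x^{a_n})=\sigma(\mu)\,x^{(a_1-b_1)/q}\otimes\dots\otimes x^{(a_n-b_n)/q}\quad\text{if }\textstyle\sum a_m\equiv r,
\]
and let $\Phi$ vanish on all other terms. As before, the inequalities in \eqref{eq:round} put each $(a_m-b_m)/q$ in $M$. Both maps are $p^{-e}$-linear, as one checks on terms, and $\sum b_m=r$ gives $\Delta\circ\Phi=\vp\circ\Delta$.
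\end{proof}

\begin{lemma}\label{lem:suppress}
A single edge is roundable. If suppressing a vertex of $G$ gives a roundable graph, then $G$ is roundable.
\end{lemma}

\begin{proof}
Throughout, take $q$ larger than every difference of two values of $r$.

For a single edge $v\to w$, choose any $b_m(w)$ with the required residues and sum. For $m\ge2$ choose $b_m(v)\equiv a_m(v)$ with $0\le b_m(v)-b_m(w)<q$, and let the sum determine $b_1(v)$. Then $b_1(v)-b_1(w)\le r(v)-r(w)<q$.

Now suppose that $w\to v\to w'$ has been replaced by $w\to w'$, and solve \eqref{eq:round} on the smaller graph. Let $\alpha_m$ and $\beta_m$ be the integers congruent to $a_m(v)$ with
\[
b_m(w)-q<\alpha_m\le b_m(w),\qquad b_m(w')\le\beta_m<b_m(w')+q.
\]
Any value of $b_m(v)$ in $[\alpha_m,\beta_m]$ satisfies the inequalities on both edges at $v$. We have
\[
\alpha_m-\beta_m\le b_m(w)-b_m(w')<q,\qquad
\sum\alpha_m\le r(w)<r(v)+q,\qquad
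\sum\beta_m\ge r(w')>r(v)-q.
\]
Since $\alpha_m\equiv\beta_m$ and both sums are congruent to $r(v)$, it follows that
\[
\alpha_m\le\beta_m\qquad\text{and}\qquad\sum\alpha_m\le r(v)\le\sum\beta_m.
\]
Start from $b_m(v)=\alpha_m$, and raise these values by $q$ one at a time, keeping $b_m(v)\le\beta_m$, until their sum is $r(v)$.
\end{proof}

The rest of this section is needed only for graphs that do not reduce to an edge. A graph is \emph{outerplanar} if its vertices can be listed as $v_0,\dots,v_k$ so that, ignoring directions, there are no edges $v_iv_j$ and $v_{i'}v_{j'}$ with $i<i'<j<j'$. A family of sets is \emph{laminar} if any two members are nested or disjoint.

Edmonds proved that if $\mathcal F$ is a union of two laminar families of subsets of a finite set $E$, then its incidence matrix is totally unimodular \cite[Theorem 41.11]{Sc}. Write $y(F)$ for the sum of the coordinates of $y$ in $F$. By the Hoffman--Kruskal theorem, every $y\in\bR^E$ is then a convex combination of vectors $z\in\bZ^E$ satisfying
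\begin{equation}\label{eq:laminar}
|y(F)-z(F)|<1\qquad\text{for all }F\in\mathcal F.
\end{equation}
This form of the result is \cite[Theorem 1]{BCKM}.

\begin{lemma}\label{lem:outer}
Outerplanar graphs are roundable.
\end{lemma}

\begin{proof}
List the vertices as above. On $E=\{1,\dots,k\}\times\{1,\dots,n\}$ put
\[
y(i,m)=\frac{a_m(v_i)-a_m(v_{i-1})}q,\qquad\text{and set}\qquad\theta_i=\frac{r(v_i)-r(v_{i-1})}q.
\]
Take $q$ so large that $\sum|\theta_i|<1$. The sets $\{i+1,\dots,j\}\times\{m\}$, for edges $v_iv_j$ with $i<j$, form one laminar family. The rows $E_i=\{i\}\times\{1,\dots,n\}$ form another. Write $y$ as a convex combination of integer vectors $z$ satisfying \eqref{eq:laminar} for both families.

We have $y(E_i)=N_i+\theta_i$ with $N_i\in\bZ$. The number $z(E_i)-N_i$ is either $0$ or the sign of $\theta_i$, and its weighted average is $\theta_i$. So the vectors with $z(E_i)\ne N_i$ have total weight $|\theta_i|$. Hence some $z$ has $z(E_i)=N_i$ for every $i$. Choose any $b_m(v_0)$ with the required residues and sum, and set
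\[
b_m(v_i)=b_m(v_{i-1})+q\bigl(y(i,m)-z(i,m)\bigr).
\]
Then $b_m\equiv a_m$ and $\sum b_m=r$, and \eqref{eq:laminar} gives the inequality on each edge.
\end{proof}

\section{Main results}

\begin{theorem}\label{thm:A}
Let $P$ be tame. Then $\kay[\cI(P)]$ is diagonally $F$-regular, and \eqref{eq:star} holds in $L[\cI(P)]$ for every field $L$. If each top node of a poset is comparable to all of its elements, then that poset is tame.
\end{theorem}

\begin{proof}
Lemmas \ref{lem:suppress} and \ref{lem:outer} show that $G(P)$ is roundable, so Proposition \ref{prop:lift} gives diagonal $F$-regularity. Proposition \ref{prop:product} gives \eqref{eq:star} in positive characteristic, for radical ideals. Lemma \ref{lem:zero} transfers it to characteristic zero.

For the last statement, first suppose there are no top nodes. Then $G(P)$ consists of a tree rooted at $-\infty$ and some edges to $\infty$, including one from each leaf. Any leaf other than the root can be suppressed, and the result has the same form. So $G(P)$ reduces to the edge $-\infty\to\infty$. If there are top nodes, each comparable to all elements, they cut $G(P)$ into consecutive graphs of the kind just treated. Reduce each to an edge, and then suppress the top nodes.
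\end{proof}

\begin{example}
If $G(P)$ and $G(P')$ each reduce to an edge, then so does $G(P\sqcup P')$. For instance, let $P$ and $P'$ each consist of one element covering two others. Then $P\sqcup P'$ is tame and has two incomparable top nodes.

The poset of \cite[Figure 1]{PST} is also tame. In the notation of that figure, suppress $v_1,v_2,v_3,u_2,u_3,q$, and list the remaining vertices as $u_4,-\infty,u_1,p,\infty$. Every edge then either meets $u_4$ or joins consecutive vertices, so the graph is outerplanar.
\end{example}

We next drop all assumptions on $P$.

\begin{theorem}\label{thm:B}
Let $R$ be a Hibi ring of dimension $d$ over any field, and let $\fp$ be a prime of height $h>0$. Then $\fp^{(h(n+d-1))}\subseteq\fp^n$ and $\fp^{(hn)}\subseteq\overline{\fp^n}$ for all $n\ge1$. In characteristic $p>0$ we also have $\fp^{(hq)}\subseteq\fp^q$ for all $q=p^e$.
\end{theorem}

\begin{proof}
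We first work in characteristic $p$, with a nonzero radical ideal $\fa$ of big height at most $h$.

Let $f\in\fa^{(hq)}$. We claim that $\psi(f)\in\fa$ for every $p^{-e}$-linear map $\psi$ on $R$ (\textit{cf.} \cite[Lemma 2.1]{LP}). Take $C$ as in \eqref{eq:local} and a nonzero $c\in\fa^C$. Proposition \ref{prop:lift} gives a $p^{-e'}$-linear map $\vp$ with $\vp(c)=1$. With $q'=p^{e'}$, we have
\[
\psi(f)=(\psi\circ\vp)(cf^{q'})\qquad\text{and}\qquad cf^{q'}\in\fa^{(hqq'+C)}.
\]
By \eqref{eq:local} applied with $qq'$, the element $\psi(f)$ lies in every minimal prime of $\fa$. This proves the claim.

In the ambient polynomial ring there is a unique expression $f=\sum_{\lambda,\alpha}\lambda x^\alpha f_{\lambda,\alpha}^q$, where $\lambda$ runs over a basis of $\kay$ over $\kay^q$ and $\alpha$ over exponent vectors with entries in $[0,q)$. For $0\le j<q$, consider the $p^{-e}$-linear map
\[
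f\longmapsto x^{\lfloor(\alpha+j)/q\rfloor}f_{\lambda,\alpha},
\]
where $j$ is added to each entry and floors are taken entrywise. It sends a term with exponent $a\in M$ to a scalar multiple of $x^{\lfloor(a+j)/q\rfloor}$. Since the floor is monotone, the map preserves $R$. By the claim, each of these $q$ images of $f$ lies in $\fa$. Hermite's identity $\sum_{j=0}^{q-1}\lfloor(\alpha+j)/q\rfloor=\alpha$ shows that their product is $x^\alpha f_{\lambda,\alpha}^q$. Therefore
\begin{equation}\label{eq:q}
\fa^{(hq)}\subseteq\fa^q.
\end{equation}

We continue with the Brian\c con--Skoda argument of \cite{HH1}. Let $N=n+d-1$ and $0\ne u\in\fa^{(hN)}$. By \eqref{eq:q} we have $u^{\lceil q/N\rceil}\in\fa^q$, so $u^{q+N}\in\fa^{Nq}$ for all $q$. Fix a maximal ideal $\fm\supseteq\fa$. Since $u\in\fa$, Lemma \ref{lem:pigeon} in $R_\fm$ gives $C'$ with
\[
u^{N+C'}u^q\in(\fa^n)^{[q]}R_\fm\qquad\text{for all }q.
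\]
Choose $q=p^e$ and a $p^{-e}$-linear map $\vp$ with $\vp(u^{N+C'})=1$. Then choose $s\notin\fm$ with $u^{N+C'}(su)^q\in(\fa^n)^{[q]}$. Applying $\vp$ gives $su\in\fa^n$. As $\fm$ was arbitrary, $\fa^{(h(n+d-1))}\subseteq\fa^n$.

By Lemma \ref{lem:zero}, the first containment of the theorem now holds over every field. If $u\in\fp^{(hn)}$, it gives $u^{d-1}u^j\in(\fp^n)^j$ for all $j\ge1$. Hence $\nu(u)\ge\nu(\fp^n)$ for every discrete valuation $\nu$ nonnegative on $R$, which means that $u\in\overline{\fp^n}$.
\end{proof}

\begin{example}\label{ex:counter}
Let $S$ run over the six two-element subsets of $\{1,2,3,4\}$. Let $P$ have the thirteen elements $t$, $v_S$, $w_S$, and only the relations
\[
v_S<t\qquad\text{and}\qquad v_S<w_S.
\]
Its only top node is $t$, so $P$ satisfies the hypothesis of \cite[Theorem A]{PST}. We show that $R=\kay[\cI(P)]$ is not $4$-diagonally $F$-regular.

Let $\fq_S$ be the ideal spanned by the monomials $x^a$ with $a(v_S)>a(w_S)$. The quotient $R/\fq_S$ is isomorphic to the Hibi ring of $P\setminus\{w_S\}$, so $\fq_S$ is a prime of height one. For $1\le m\le4$, put $\fa_m=\bigcap_{S\ni m}\fq_S$. Consider the poset ideals
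\[
V=\{v_S\mid\text{all }S\},\qquad U=V\cup\{t\},\qquad I_m=\{v_S\mid m\in S\},
\]
and the monomials
\[
u=x_U^2\,x_V\,x_\varnothing,\qquad g_m=x_U\,x_{I_m}\in\fa_m^2.
\]
Each $v_S$ lies in exactly two of the $I_m$, so $u^2=g_1g_2g_3g_4$. If $R$ were $4$-diagonally $F$-regular, Proposition \ref{prop:product} with $h=1$ and $N=2$ would give $u\in\fa_1\fa_2\fa_3\fa_4$. The $\fa_m$ are proper monomial ideals and $u$ is a monomial of degree four. So there would be poset ideals $J_m$ with
\[
u=x_{J_1}x_{J_2}x_{J_3}x_{J_4},\qquad x_{J_m}\in\fa_m.
\]

The exponent of $x_t$ in $u$ is two, so exactly two of the $J_m$ contain $t$. Let $S$ consist of the other two indices. For $m\notin S$ we have $v_S\in J_m$, because $v_S<t$. For $m\in S$ we have $v_S\in J_m$, because $x_{J_m}\in\fq_S$. Thus $x_{v_S}$ has exponent four in the product. Its exponent in $u$ is three, a contradiction.
\end{example}

\begin{remark}\label{rem:gap}
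The step that fails is \cite[Theorem 5.1]{PST}, which asserts that diagonal $F$-regularity survives the addition of a new maximal element covering a single old element $v_d$. Indeed, the poset above is tame once the $w_S$ are removed, and it is recovered by six such additions.

The proof in \cite{PST} uses that certain integers $\delta_{d,m}$ are nonnegative. However, \cite[Proposition 4.1]{PST} supplies this only when $v_d$ is maximal. In the absence of top nodes, one can repair the argument by carrying nonnegativity through the induction. In our proof, the edges to $\infty$ created by suppression play that role.
\end{remark}

\appendix
\section{Reduction to positive characteristic}

For completeness we include the standard descent argument; compare \cite{HH2} and \cite[Section 6]{CS}.

\begin{lemma}\label{lem:zero}
Fix $P$ and $h,N,n\ge1$. Suppose that $\fa^{(N)}\subseteq\fa^n$ for every finite field $\kay$ and every radical ideal $\fa\subseteq\kay[\cI(P)]$ of big height $h$. If $L$ has characteristic zero, then $\fp^{(N)}\subseteq\fp^n$ for every prime $\fp\subseteq L[\cI(P)]$ of height $h$.
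\end{lemma}

\begin{proof}
Suppose that $su\in\fp^N$ with $s\notin\fp$ and $u\notin\fp^n$. Choose a finitely generated $\bZ$-algebra $A\subseteq L$ such that $R_A=A[M]$ contains $s$, $u$, and generators of $\fp$. Let $\fb\subseteq R_A$ be the ideal with those generators, and enlarge $A$ so that $su\in\fb^N$.

Put $d=|P|+1$. By faithful flatness of $L$ over the fraction field of $A$, the generic fiber of $R_A/\fb$ is a domain of dimension $d-h$. It is geometrically reduced, as the characteristic is zero. After inverting an element of $A$, all fibers of $R_A/\fb$ are reduced and of pure dimension $d-h$ \cite[\S\S9.5, 9.7]{EGA}. By generic freeness, we may also assume that
\[
R_A/\fb,\qquad R_A/(\fb,s),\qquad R_A/(\fb^n,u),\qquad(\fb^n,u)/\fb^n
\]
are free over $A$. In particular, $R_A/\fb$ is a domain in which $s\ne0$.

Reduce modulo a maximal ideal of $A$; its residue field is finite. The image $\fa$ of $\fb$ is radical of big height $h$. Freeness of the second module shows that $s$ remains a nonzerodivisor modulo $\fa$, so the image of $u$ lies in $\fa^{(N)}$. The fourth module is nonzero and free, and freeness of the third makes it an $A$-direct summand of $R_A/\fb^n$. So the image of $u$ does not lie in $\fa^n$. This contradicts the hypothesis.
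\end{proof}

\end{document}
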